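\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\Zg}{\mathrm{Zg}}
\newcommand{\Mod}{\mathrm{Mod}\text{-}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{Ziegler Spectra which are not Sober}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Ziegler spectrum of a ring need not be sober, and that the left and right Ziegler spectra of a ring need not be homeomorphic, even up to topological indistinguishability. Both failures occur in cardinality $\aleph_1$, which is the least possible. Soberness also fails for $k[u,v]$ and for every wild path algebra whenever the field $k$ is uncountable. For serial rings with enough idempotents, we show that soberness holds if there are countably many idempotents and can fail if there are $\aleph_1$.
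\end{abstract}

\maketitle

The indecomposable pure-injective right modules over a ring $R$ form a topological space $\Zg_R$, introduced by Ziegler \cite{Zie}, whose closed sets classify the definable subcategories of $\Mod R$. This space is called sober if every irreducible closed set is the closure of some point.

This article gives negative answers to two questions. Is $\Zg_R$ always sober? Do the left and right spectra of $R$ always become homeomorphic once topologically indistinguishable points are identified?

Both questions go back to Herzog \cite{Her}. He showed that the two spectra have isomorphic lattices of open sets, and that both answers are positive for countable rings. Soberness was later proved for Pr\"ufer domains by Gregory \cite{Gre}, and for serial rings and Pr\"ufer rings by Gregory and Puninski \cite{GP}. The general case is recorded as open in \cite{Pre12} and \cite{GP}, and we know of no subsequent solution. All our constructions are carried out in ZFC.

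In section \ref{Sserial} we find the exact range of the theorem of Gregory and Puninski. Their proof writes an irreducible closed set as a finite union of point closures, and so needs the set of primitive idempotents to be finite. We extend the theorem to countably many idempotents (Theorem \ref{countable}) and show that it fails for $\aleph_1$ (Theorem \ref{serialexample}). The counterexample is built from an Aronszajn tree, a device familiar from the construction of non-standard uniserial modules, see \cite[Chapter X]{FS}.

In section \ref{Spath} we give a unital counterexample, Theorem \ref{main}. It is a path algebra with vertex set $\omega_1$, and it has an indecomposable injective module whose closure is dual to a set with no generic point. So Herzog's duality is not in general induced by a map on points. Graphs of this shape were used in \cite{ABR} and \cite{AT} to construct prime algebras which are not primitive.

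In section \ref{Sleftright} we enlarge this algebra so that the offending closed set can be recognised from the topology alone. The resulting ring has cardinality $\aleph_1$, and there is no homeomorphism of any kind between its left and right spectra, Theorem \ref{leftright}.

In section \ref{Sfields} we carry the counterexample over to familiar algebras. If $k$ is uncountable then soberness fails for $k\langle a,b\rangle$, for $k[u,v]$, for the six-dimensional commutative algebra $k[u,v]/(u,v)^3$ and for all strictly wild algebras, Theorem \ref{wild}. As a consequence, the path algebra $kQ$ of a finite connected acyclic quiver has sober spectrum if and only if $k$ is countable or $Q$ is Dynkin or Euclidean.

\section{Preliminaries}

Our general reference is \cite{PSL}. Modules are right modules unless stated otherwise, $k$ is a field, and outside section \ref{Sserial} rings are unital.

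A \textbf{point} is an indecomposable pure-injective module. A module $M$ \textbf{opens} a pp-pair $\phi/\psi$ if $\phi(M)\neq\psi(M)$, and \textbf{closes} it otherwise. The set $(\phi/\psi)$ of points opening $\phi/\psi$ is open, and pairs in one variable give a basis of $\Zg_R$. The left spectrum is written ${}_R\Zg$.

Irreducible sets are non-empty. A \textbf{generic point} of a closed set $C$ is a point with closure $C$. We do not require it to be unique. Soberness passes to closed subspaces and to open subspaces. We write $Z/T_0$ for the space obtained from $Z$ by identifying points which lie in the same open sets.

The \textbf{support} $\supp M$ of a module $M$ is the closed set of points which close every pair closed by $M$.

\begin{lemma}[{\cite[Sections 3, 4]{Zie}, \cite[Sections 4.3, 5.1]{PSL}}]\label{basic}
\leavevmode
\begin{enumerate}
\item A map from a subset of a module to a pure-injective module which preserves pp-formulae extends to a homomorphism.
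\item A point has local endomorphism ring. In particular, an endomorphism of a point which fixes a non-zero element is an automorphism.
\item A module $M$ opens a pair if and only if some point of $\supp M$ does. Every closed set is a support, and the support of a point is its closure.
\item If $a$ is a non-zero element of a point $N$, then the sets $(\phi/\psi)$ with $a\in\phi(N)\setminus\psi(N)$ form a neighbourhood basis at $N$.
\item Let $C$ be closed and let $p$ be a proper filter in the lattice of pp-$1$-formulae modulo equivalence on $C$. Then $p$ is the pp-type of an element of a point of $C$ if and only if, for all $\phi_1,\phi_2\notin p$, there is $\sigma\in p$ with $(\phi_1\wedge\sigma)+(\phi_2\wedge\sigma)\notin p$. This point is determined by $p$.
\end{enumerate}
\end{lemma}

For a module $M$ over a $k$-algebra, let $M^*=\Hom_k(M,k)$, a module on the other side.

\begin{lemma}[{\cite{Her}, \cite[Sections 1.3, 4.3, 5.4]{PSL}}]\label{duality}
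Let $R$ be a $k$-algebra.
\begin{enumerate}
\item The module $M^*$ is pure-injective and $M\to M^{**}$ is a pure embedding. The pp-definable subgroups of $(M^*)^n$ are exactly the annihilators of the pp-definable subgroups of $M^n$.
\item There are mutually inverse isomorphisms, both written $D$, between the lattices of closed subsets of $\Zg_R$ and ${}_R\Zg$, such that $D(\supp M)=\supp M^*$ for all $M$.
\end{enumerate}
\end{lemma}

\section{Serial rings}\label{Sserial}

In this section $R=\bigoplus_{i,j\in I}e_iRe_j$ is a ring with enough idempotents, that is, a small preadditive category with object set $I$. Modules satisfy $M=\bigoplus_iMe_i$ and formulae have one sort for each $i\in I$. Lemma \ref{basic} holds in this setting, see \cite{Pre11}. We call $R$ \textbf{serial} if all $e_iR$ and $Re_i$ are uniserial. For finite $I$ this is the usual notion. We will show that $\Zg_R$ is sober when $I$ is countable, and that this bound is best possible.

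An \textbf{$i$-formula} is a pp-formula with one free variable, of sort $i$. The least and greatest $i$-formulae are written $0$ and $1$. For $r\in e_iRe_j$, we write $\chi r$ for the image under $r$ of an $i$-formula $\chi$, and $\chi r^{-1}$ for the preimage of a $j$-formula $\chi$. We put $\im r=1r$ and $\ker r=0r^{-1}$. Coefficients always lie in some $e_iRe_j$.

\begin{lemma}\label{formulae}
Let $R$ be serial.
\begin{enumerate}
\item Every pp-formula is equivalent to a conjunction of formulae of the form $s\mid\sum_lx_la_l$.
\item Every $i$-formula is equivalent to a finite sum of formulae $\im s\wedge\ker t$.
\item The lattice of $i$-formulae is distributive.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $I$ is finite. By the Drozd--Warfield theorem, finitely presented left modules are direct sums of modules $Re_j/Rs$, and (1) is the elementary dual of this statement. For (2) and (3) see \cite{EH} or \cite[11.1, 11.2]{Pun}. In general, finitely many formulae involve only finitely many $e_i$. If $e$ is their sum, then these are formulae over the serial ring $eRe$, evaluated in $Me$.
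\end{proof}

\subsection{Countably many idempotents}

Fix a serial ring $R$ and an irreducible closed set $C\subseteq\Zg_R$. Let $L_i$ be the lattice of $i$-formulae modulo equivalence on $C$. Part (1) of the next lemma is from \cite{EH,GP}, and part (4) is the argument used by Herzog for countable rings.

\begin{lemma}\label{chain}
\leavevmode
\begin{enumerate}
\item For every point $N$, the pp-definable subgroups of $Ne_i$ form a chain. Each $L_i$ is a chain.
\item If $L_i$ is cut into non-empty lower and upper parts, then some point of $C$ opens all pairs $\phi/\psi$ with $\psi$ in the lower part and $\phi$ in the upper part.
\item If $\psi<\phi$ in $L_i$ and $U$ is a non-empty open subset of $C$, then there are $\psi\leq\psi'<\phi'\leq\phi$ with $C\cap(\phi'/\psi')\subseteq U$.
\item Countably many non-empty open subsets of $C$ have a common point.
\end{enumerate}
\end{lemma}
\begin{proof}
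(1) By distributivity and \ref{basic}(5), an element of $Ne_i$ which satisfies $\phi+\psi$ satisfies $\phi$ or $\psi$. So $\phi(N)+\psi(N)=\phi(N)\cup\psi(N)$, and these two subgroups are comparable. Hence the open sets $(\phi/\phi\wedge\psi)$ and $(\psi/\phi\wedge\psi)$ are disjoint, and one of them misses $C$.

(2) The upper part satisfies the condition in \ref{basic}(5).

(3) By irreducibility there are $N\in U$ and $a\in\phi(N)\setminus\psi(N)$. By \ref{basic}(4) there is a pair $\phi_1/\psi_1$ with $a\in\phi_1(N)\setminus\psi_1(N)$ and $C\cap(\phi_1/\psi_1)\subseteq U$. Take $\phi'=\min(\phi,\phi_1)$ and $\psi'=\max(\psi,\psi_1)$.

(4) Given $U_0,U_1,\ldots$, use (3) to find nested non-trivial intervals $[\psi_n,\phi_n]$ in some $L_i$ with $C\cap(\phi_n/\psi_n)\subseteq U_n$. Apply (2) to the cut whose upper part consists of the elements strictly above every $\psi_n$.
\end{proof}

The following lemma is a version of \cite[2.10]{EH}.

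\begin{lemma}\label{link}
Let $N$ be a point, and let $m\in Ne_i$ and $n\in Ne_j$ be non-zero. Then either $mr$ and $n$ have the same pp-type for some $r\in e_iRe_j$, or $nr$ and $m$ have the same pp-type for some $r\in e_jRe_i$.
\end{lemma}
\begin{proof}
No endomorphism of $N$ fixes $m$ and kills $n$. So by \ref{basic}(1) some pp-formula holds of $(m,n)$ but not of $(m,0)$. By \ref{formulae}(1) we may take it to be $s\mid xa+yb$, with $a\in e_iRe_l$ and $b\in e_jRe_l$. Thus $ma+nb\in Ns$, while $ma,nb\notin Ns$. By \ref{chain}(1), a pp-definable subgroup of $Ne_l$ containing one of $ma$, $nb$ contains $Ns$, and hence contains both.

Since $Re_l$ is uniserial, we may assume by symmetry that $a=rb$. Let $H\subseteq Ne_j$ be a pp-definable subgroup containing one of $mr$, $n$. Then $Hb$ contains both $mrb$ and $nb$. Also $H\not\subseteq\ker b$, so $H\supseteq\ker b$. Hence $H$ contains both $mr$ and $n$.
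\end{proof}

The next lemma is what replaces finiteness of $I$.

\begin{lemma}\label{key}
Suppose that no $L_i$ has two adjacent elements. If $M\in C$ is not generic, then there is a non-empty open subset $U$ of $C$ such that $M$ lies in the closure of every point of $U$.
\end{lemma}
\begin{proof}
Choose $\psi<\phi$ in some $L_i$ such that $M$ closes $\phi/\psi$, and choose $\psi<\sigma<\tau<\phi$. By irreducibility,
\[U=C\cap(\sigma/\psi)\cap(\phi/\tau)\]
is non-empty. Suppose that $\theta_0<\theta_1$ in $L_j$ and that $M$ opens $\theta_1/\theta_0$. We must show that every point of $U$ opens $\theta_1/\theta_0$.

By irreducibility, some $N\in C$ has elements $m\in\tau(N)\setminus\sigma(N)$ and $n\in\theta_1(N)\setminus\theta_0(N)$. By \ref{link} there are two cases, in each of which we define $\eta_0\leq\eta_1$ in $L_i$.
\begin{enumerate}
\item[(a)] $mr$ has the same pp-type as $n$. Put $\eta_\epsilon=\theta_\epsilon r^{-1}$.
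\item[(b)] $nr$ has the same pp-type as $m$. Put $\eta_\epsilon=\theta_\epsilon r$.
\end{enumerate}
In both cases $m\in\eta_1(N)\setminus\eta_0(N)$. In case (b) this is because $n$ lies in neither $\theta_0(N)$ nor $\ker r$, and so not in their sum. Hence $\eta_0<\tau$ and $\sigma<\eta_1$.

On each point of $C$, multiplication by $r$ makes $\eta_1/\eta_0$ a subgroup of $\theta_1/\theta_0$ in case (a), and a quotient of it in case (b). Suppose that $\psi<\eta_0$ and $\eta_1<\phi$. In case (a), $\eta_1\neq1$ forces $\theta_1\leq\im r$. In case (b), $\eta_0\neq0$ forces $\theta_0\geq\ker r$. Either way the two groups are isomorphic. So $M$ opens $\eta_1/\eta_0$ and hence $\phi/\psi$, a contradiction.

Therefore $[\eta_0,\eta_1]$ contains $[\psi,\sigma]$ or $[\tau,\phi]$. Every point of $U$ thus opens $\eta_1/\eta_0$, and hence $\theta_1/\theta_0$.
\end{proof}

\begin{theorem}\label{countable}
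If $R$ is serial and $I$ is countable, then $\Zg_R$ is sober.
\end{theorem}
\begin{proof}
Let $C$ be irreducible and closed. If $\psi<\phi$ are adjacent in some $L_i$, then every point of $C\cap(\phi/\psi)$ is generic by \ref{chain}(3). So suppose that there are no adjacent elements.

For each non-trivial $L_j$, use \ref{chain}(2) to choose $M_j^-\in C$ opening all $\chi/0$ with $\chi>0$, and $M_j^+\in C$ opening all $1/\chi$ with $\chi<1$. These are the critical and generic modules of \cite{GP}, and the argument given there shows that they are dense in $C$. Indeed, let $\psi<\phi$ in $L_i$ and choose $\psi<\sigma<\phi$. By \ref{formulae}(2) and \ref{chain}(1), either $\sigma=\im s$ with $s\in e_jRe_i$, or $\sigma=\ker t$ with $t\in e_iRe_j$. In the first case $\sigma/\psi\cong1/\psi s^{-1}$ is opened by $M_j^+$. In the second, $\phi/\sigma\cong\phi t/0$ is opened by $M_j^-$.

If some $M_j^\pm$ is generic we are done. Otherwise \ref{key} gives countably many non-empty open subsets of $C$, which by \ref{chain}(4) have a common point $N$. The closure of $N$ contains every $M_j^\pm$, so it is $C$.
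\end{proof}

\subsection{Uncountably many idempotents}

Fix injections $f_\alpha\colon\alpha\to\omega$, for $\alpha<\omega_1$, such that $f_\beta|_\alpha$ and $f_\alpha$ differ in only finitely many places whenever $\alpha<\beta$. These exist by the standard construction of an Aronszajn tree \cite[II.5.9]{Kun}.

Let $T_\alpha$ be the set of functions $\alpha\to\mathbb Z$ which differ from $f_\alpha$ in finitely many places, and let $T=\bigcup_\alpha T_\alpha$. An element of $T_\alpha$ extends to an element of $T_\delta$ for each $\delta>\alpha$, with any prescribed value at $\alpha$. No function $\omega_1\to\mathbb Z$ has all its restrictions in $T$, because it would take some value infinitely often on some countable ordinal.

Order $T$ totally by putting $s<t$ if $t$ properly extends $s$, or if $s(\xi)<t(\xi)$ at the first place $\xi$ where they differ. The \textbf{cone} of $t$, that is, the set of all extensions of $t$ in $T$, is convex with least element $t$.

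Let $G=\mathbb Z^{(\omega_1)}$, ordered lexicographically. It acts on $T$ by $g+t:=g|_\alpha+t$ for $t\in T_\alpha$. This action preserves the order and the extension relation, it is transitive on each $T_\alpha$, and $g\leq h$ implies $g+t\leq h+t$.

Let $K$ be the field of fractions of $\mathbb Q[G]$, with its natural valuation $v$ onto $G$. Define
\[R_{\alpha\beta}=\{0\}\cup\{x\in K^\times: v(x)+f_\alpha\geq f_\beta\}.\]
These are additive groups, $1\in R_{\alpha\alpha}$ and $R_{\alpha\beta}R_{\beta\gamma}\subseteq R_{\alpha\gamma}$. So $R=\bigoplus_{\alpha,\beta}R_{\alpha\beta}$ is a ring of matrices with $e_\alpha Re_\beta=R_{\alpha\beta}$.

\begin{theorem}\label{serialexample}
The ring $R$ is serial, has $\aleph_1$ elements and $\aleph_1$ idempotents $e_\alpha$, and $\Zg_R$ is not sober.
\end{theorem}
\begin{proof}
For non-zero $x\in R_{\beta\alpha}$ and $y\in R_{\gamma\alpha}$, we have $y/x\in R_{\gamma\beta}$ if and only if $v(y)+f_\gamma\geq v(x)+f_\beta$. So $Re_\alpha$ is uniserial. Comparing $-v(x)+f_\beta$ with $-v(y)+f_\gamma$, for $x\in R_{\alpha\beta}$ and $y\in R_{\alpha\gamma}$, shows that $e_\alpha R$ is uniserial.

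Let $C$ be the closed set of points $N$ such that every non-zero $r\in R_{\alpha\beta}$ acts injectively on $Ne_\alpha$, for all $\alpha,\beta$. For $t\in T_\beta$ with $t\geq f_\alpha$, choose $s\in R_{\beta\alpha}$ with $v(s)+f_\beta=t$, and let $\chi^\alpha_t$ be the $\alpha$-formula $\im s$. By the previous paragraph it does not depend on $s$, and it decreases as $t$ increases. By \ref{formulae}(2), every $\alpha$-formula is equivalent on $C$ to $0$ or to some $\chi^\alpha_t$.

For $N\in C$ and $n\in Ne_\alpha$, consider the initial segment
\[J(n)=\{t\in T:t<f_\alpha\}\cup\{t\geq f_\alpha:n\in\chi^\alpha_t(N)\}.\]
It contains $f_\alpha$ and depends only on the pp-type of $n$. If $0\neq r\in R_{\alpha\beta}$, then $s\mid n$ if and only if $sr\mid nr$. Hence
\begin{equation}\label{shift}
J(nr)=v(r)+J(n).
\end{equation}
For each $\delta$ choose a proper extension $f'_\delta\in T$ of $f_\delta$, and put $W_\delta=C\cap(1/\chi^\delta_{f'_\delta})$. The module $e_\delta R$ has support in $C$, and its element $e_\delta$ satisfies $\chi^\delta_t$ only for $t=f_\delta$. So $W_\delta\neq\emptyset$.

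We show that $C$ is irreducible. Every non-empty open subset of $C$ contains a set $C\cap(\chi^\alpha_t/\chi^\alpha_{t'})$ with $f_\alpha\leq t<t'$. Let $\delta$ exceed the lengths of $t$ and $t'$. Extend $t$ to $w\in T_\delta$; if $t'$ extends $t\in T_\beta$, do this so that $w(\beta)<t'(\beta)$. Then the cone of $w$ lies in $[t,t')$. Write $w=v(r)+f_\delta$ with $r\in R_{\delta\alpha}$. If $N\in W_\delta$, take $m\in Ne_\delta$ with $f'_\delta\notin J(m)$. By \eqref{shift}, $J(mr)$ contains $w$ and omits an extension of $w$. So it contains $t$ and omits $t'$, and $N$ opens $\chi^\alpha_t/\chi^\alpha_{t'}$. Thus every non-empty open subset of $C$ contains $W_\delta$ for all large $\delta$, and $C$ is irreducible.

Suppose that $N$ is a generic point of $C$, and fix a non-zero $n$ in some $Ne_\alpha$. For each $\delta$ there is $m\in Ne_\delta$ with $f'_\delta\notin J(m)$. By \ref{link} and \eqref{shift}, $J(n)$ is a translate of $J(m)$. So there is $t_\delta\in T_\delta\cap J(n)$ whose cone is not contained in $J(n)$. If two of these cones were disjoint, one would lie wholly below the other and so be contained in $J(n)$. Hence the $t_\delta$ extend one another. Their union is a function $\omega_1\to\mathbb Z$ with all its restrictions in $T$, which is impossible.
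\end{proof}

\section{Path algebras}\label{Spath}

In this section we construct a unital algebra over which a closed set has no generic point although its dual has one.

Let $\Omega$ be the quiver with vertex set $\omega_1$ and with one arrow $a_{\beta\alpha}$ from $\beta$ to $\alpha$ for each $\alpha<\beta$. Paths are composed from left to right, so $a_{\beta\alpha}=e_\beta a_{\beta\alpha}e_\alpha$. Let
\[A=k1\oplus k\Omega\]
be its path algebra with an identity adjoined. Then $\dim A=\aleph_1$, while each $e_\beta A$ has countable dimension.

Call an $A$-module $M$ \textbf{separated} if, for every $\alpha$, the map
\[\bigoplus_{\beta>\alpha}Me_\beta\longrightarrow Me_\alpha,\qquad(m_\beta)\longmapsto\sum_\beta m_\beta a_{\beta\alpha}\]
is injective. This says that $M$ closes a certain set of pp-pairs. For the next lemma compare \cite{EOT}.

\begin{lemma}\label{flat}
Separated modules are flat.
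\end{lemma}
\begin{proof}
Let $M$ be separated and let $\Delta\subseteq\omega_1$ be finite. Let $A_\Delta$ be the subalgebra spanned by $1$ and the paths with all vertices in $\Delta$. For $\alpha\in\Delta$, choose a vector space complement $P_\alpha$ in $Me_\alpha$ to the sum of the $Me_\beta a_{\beta\alpha}$ with $\alpha<\beta\in\Delta$. By downward induction on $\alpha\in\Delta$, multiplication
\[\bigoplus_{\beta\in\Delta}P_\beta\otimes_ke_\beta A_\Delta e_\alpha\longrightarrow Me_\alpha\]
is bijective. The idempotent $1-\sum_{\alpha\in\Delta}e_\alpha$ is central in $A_\Delta$ and spans a factor $k$. Hence $M$ is projective over $A_\Delta$. Therefore $M=\varinjlim_\Delta M\otimes_{A_\Delta}A$ is flat.
\end{proof}

\begin{lemma}\label{bounded}
If $N$ is a separated point, then $Ne_\delta=0$ for some $\delta<\omega_1$.
\end{lemma}
\begin{proof}
We may assume that there is a non-zero $n\in Ne_0$. We construct an increasing sequence of countable-dimensional submodules $F_j$ of $\bigoplus_\alpha Ne_\alpha$, starting with $F_0=nA$.

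Given $F_j$, only countably many $F_je_\alpha$ are non-zero. An element of $F_je_\alpha$ has at most one expression $\sum_\beta m_\beta a_{\beta\alpha}$ with $m_\beta\in Ne_\beta$, and the $m_\beta$ depend linearly on the element. So all the $m_\beta$ which arise, as $\alpha$ varies, span a space of countable dimension. Let $F_{j+1}$ be generated by $F_j$ and these elements. It has countable dimension because each $e_\beta A$ does.

Put $F=\bigcup_jF_j$. By construction $N/F$ is separated, hence flat, so $F$ is pure in $N$. Since $F$ has countable dimension, $Fe_\delta=0$ for some $\delta$, and then $F^{**}e_\delta=0$.

Now $F$ is pure in both of the pure-injective modules $N$ and $F^{**}$. So there are maps $N\to F^{**}\to N$ whose composite fixes $F$. By \ref{basic}(2) the composite is an automorphism. It kills $Ne_\delta$, so $Ne_\delta=0$.
\end{proof}

Let $W$ be the left $A$-module with basis $(w_\alpha)_{\alpha<\omega_1}$, where $e_\alpha W=kw_\alpha$ and $a_{\beta\alpha}w_\alpha=w_\beta$. Every non-zero submodule contains $w_\beta$ for all large $\beta$, so $W$ is uniform. Its injective hull $E$ is therefore a point of ${}_A\Zg$.

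\begin{theorem}\label{main}
The closed set $C_A=D(\cl E)\subseteq\Zg_A$ is irreducible and has no generic point. In particular, if $k$ is countable, then $A$ is a ring of cardinality $\aleph_1$ whose Ziegler spectrum is not sober.
\end{theorem}
\begin{proof}
By \ref{duality}(2), $C_A$ is irreducible and equals $\supp E^*$.

For distinct $\beta_1,\ldots,\beta_n>\alpha$, right multiplication by the arrows $a_{\beta_i\alpha}$ embeds $\bigoplus_iAe_{\beta_i}$ in $Ae_\alpha$. Since $E$ is injective, the induced map $e_\alpha E\to\bigoplus_ie_{\beta_i}E$ is surjective. Dualising, $E^*$ is separated. Hence so is every point of $C_A$.

For every $\delta$ we have $e_\delta E\neq0$, so $E^*e_\delta\neq0$. Thus $C_A$ meets the open set $\{N:Ne_\delta\neq0\}$. A generic point of $C_A$ would lie in all these open sets, contradicting \ref{bounded}.
\end{proof}

\begin{question}
Is there, in ZFC, a von Neumann regular ring whose Ziegler spectrum is not sober?
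\end{question}

\section{Rings with non-homeomorphic left and right spectra}\label{Sleftright}

Theorem \ref{main} shows that $D$ is not induced by a homeomorphism, but it does not exclude other homeomorphisms. To exclude them we attach new open sets to the spectrum which single out $C_A$. In this section $k$ is countable and $R$ is a $k$-algebra of cardinality at most $\aleph_1$.

\begin{lemma}\label{regular}
For each non-zero $R$-module $V$ there is a homomorphism of $k$-algebras $\rho\colon R\to S$ such that $|S|\leq\aleph_1$, the space $\Zg_S$ is irreducible, and a pp-$1$-pair over $R$ is opened by some point of $\Zg_S$ if and only if it is opened by $V$.
\end{lemma}
\begin{proof}
The algebra of all linear operators on $V$ is prime and von Neumann regular. By the L\"owenheim--Skolem theorem it has a prime regular subalgebra $S$, of cardinality at most $\aleph_1$, which contains the image of $R$.

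Over a regular ring every pp-formula is equivalent to a quantifier-free one \cite[Section 2.3]{PSL}. So every pp-$1$-formula over $S$ is equivalent to $xf=x$ for an idempotent $f$. The pair given by idempotents $f,g$ is opened by $M$ if and only if $Mf(1-g)\neq0$. Thus the basic open sets are the sets $U_s=\{N:Ns\neq0\}$, and $U_s\neq\emptyset$ if and only if $s\neq0$, that is, $Vs\neq0$. This proves the statement about pairs. If $s,s'\neq0$ then $sts'\neq0$ for some $t$, and $U_{sts'}\subseteq U_s\cap U_{s'}$. So $\Zg_S$ is irreducible.
\end{proof}

An open set is \textbf{ccc} if it contains no uncountable family of pairwise disjoint non-empty open sets. For a space $Z$, let $c(Z)$ be the complement of the union of all ccc open sets. This closed set is defined purely in terms of the lattice of open sets.

\begin{proposition}\label{mark}
For every non-empty closed set $C\subseteq\Zg_R$ there is a $k$-algebra $B$ of cardinality $\aleph_1$, having $R$ as a quotient, such that $c(\Zg_B)=C$. Here $\Zg_R$ is regarded as a closed subset of $\Zg_B$.
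\end{proposition}
\begin{proof}
Let $J$ be the disjoint union of sets $J_0$ and $J_1$ of cardinalities $\aleph_0$ and $\aleph_1$. Choose modules $V_j$ with $\supp V_j=\Zg_R$ for $j\in J_0$ and $\supp V_j=C$ for $j\in J_1$. Let $\rho_j\colon R\to S_j$ be given by \ref{regular}, and put
\[B=\Big\{(r,(s_j))\in R\times\prod_{j\in J}S_j:\ s_j=\rho_j(r)\text{ for all but finitely many }j\Big\}.\]
The identity of each $S_j$ is a central idempotent of $B$, so it acts on each point as $0$ or $1$. These idempotents generate the kernel of $B\to R$. Hence $\Zg_B$ is the disjoint union of $\Zg_R$ and the irreducible open sets $Z_j=\Zg_{S_j}$.

Let $O$ be a basic open set. The pair defining $O$ has finitely many coefficients. So for all but finitely many $j$, its image over $S_j$ is obtained from its image over $R$ by applying $\rho_j$. For these $j$, Lemma \ref{regular} shows that $O$ meets $Z_j$ if and only if $O$ meets $\supp V_j$. Taking $j\in J_0$, we see that $\bigcup_jZ_j$ is dense.

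If $O$ meets $C$, then it meets uncountably many $Z_j$ and is not ccc. If $O$ misses $C$, then it meets only countably many $Z_j$. Each non-empty open subset of $O$ meets one of these, and two disjoint open sets cannot meet the same $Z_j$. So $O$ is ccc. Since $C$ is closed, $c(\Zg_B)=C$.
\end{proof}

\begin{theorem}\label{leftright}
There is a ring $B$ of cardinality $\aleph_1$ such that $\Zg_B/T_0$ and ${}_B\Zg/T_0$ are not homeomorphic. In particular, $\Zg_B$ and ${}_B\Zg$ are not homeomorphic.
\end{theorem}
\begin{proof}
Apply \ref{mark} to $R=A$ and $C=C_A$, and regard $E$ as a left $B$-module. Then $c(\Zg_B)=C_A=\supp E^*$ has no generic point, by \ref{main}. Since $D$ is a lattice isomorphism, $c({}_B\Zg)=D(\supp E^*)=\cl E$, which has a generic point. Whether $c(Z)$ has a generic point depends only on the homeomorphism type of $Z/T_0$.
\end{proof}

\begin{question}
Is there a ring with exactly one of its two Ziegler spectra sober?
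\end{question}

\section{Algebras over uncountable fields}\label{Sfields}

In this section we move Theorem \ref{main} to finitely generated algebras. We follow the old idea of coding many operators in the eigenspaces of a single one. The point to be checked is that the coding creates no new pp-definable subgroups.

Let $R$ and $S$ be $k$-algebras and let $y\in S$. We say that an $S$-module $M$ \textbf{encodes} an $R$-module $X$ if $y$ acts idempotently on $M$, $X=My$ as vector spaces and, for every $n$, the subgroups of $X^n$ which are pp-definable in $M_S$ are exactly those which are pp-definable in $X_R$.

The first assertion below is a case of Prest's results on interpretations \cite{Pre97}.

\begin{lemma}\label{transfer}
If $M$ encodes $X$, then $O=\{N\in\supp M:Ny\neq0\}$ is homeomorphic to $\supp X$. Moreover, the left module $M^*$ encodes $X^*=yM^*$.
\end{lemma}
\begin{proof}
Equalities between pp-definable subgroups pass from $M$ to every $N\in\supp M$. So the $S$-formulae which define the action of $R$ on $X$ make $Ny$ an $R$-module. For the same reason, the $S$-formulae $\phi(\bar x)$ implying $\bar xy=\bar x$ correspond to $R$-formulae $\phi'$, in such a way that $\phi(N)=\phi'(Ny)$ for $N=M$ and for all $N\in\supp M$. This correspondence is a lattice isomorphism, modulo equivalence on $M$ and on $X$ respectively. In particular, $Ny$ is algebraically compact and closes every pair closed by $X$.

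Let $N,N'\in O$. An $R$-linear map $Ny\to N'y$ preserves pp-formulae over $S$, so it extends to an $S$-linear map $N\to N'$. Hence $\End(Ny)$ is a quotient of $\End(N)$, and so is local. Thus $Ny\in\supp X$. If $Ny\cong N'y$, then extending an isomorphism and its inverse gives $N\cong N'$, by \ref{basic}(2).

The pp-type of a non-zero element of a point of $\supp X$ corresponds to a filter of $S$-formulae containing $xy=x$. This filter satisfies the condition in \ref{basic}(5), so it is realised in some $N\in O$, and $Ny$ is the given point. So $N\mapsto Ny$ is a bijection $O\to\supp X$. It matches $(\phi/\psi)$ with $(\phi'/\psi')$, and these sets form bases by \ref{basic}(4).

Finally, by \ref{duality}(1), the pp-definable subgroups of $(M^*)^n$ contained in $(yM^*)^n$ are the annihilators of the groups $H\oplus(M(1-y))^n$, where $H\subseteq X^n$ is pp-definable in $M$. These are exactly the pp-definable subgroups of $(X^*)^n$ over $R$.
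\end{proof}

From now on, $S=k\langle t,y,z\rangle$ is the free algebra.

\begin{proposition}\label{encode}
Let $k$ be infinite and let $R$ be a $k$-algebra with $\dim R\leq|k|$. Then every $R$-module $X$ is encoded by an $S$-module. Consequently $\Zg_R$ is homeomorphic to a locally closed subset of $\Zg_S$.
\end{proposition}
\begin{proof}
Choose a family $(r_\lambda)_{\lambda\in k}$ spanning $R$ in which $0$ and $1$ each occur infinitely often. Let $M=X^{(k)}$, and identify $X$ with the summand indexed by $0$. For $u=(u_\lambda)\in M$ define
\[ut=(\lambda u_\lambda)_\lambda,\qquad uy=\sum_\lambda u_\lambda\in X,\qquad uz=\sum_\lambda u_\lambda r_\lambda\in X.\]
Then $y$ is idempotent and $My=X=\ker t$. For $x,x'\in X$, we have $xr_\lambda=x'$ if and only if
\[\exists u\,(ut=\lambda u\wedge uy=x\wedge uz=x').\]
So every subgroup of $X^n$ which is pp-definable over $R$ is pp-definable in $M$.

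Conversely, take a subgroup of $X^n$ which is pp-definable in $M$. After introducing extra variables, it is a projection of the solution set of a system in $\bar u=(u_1,\ldots,u_m)$ of the following form: a matrix equation $\bar uP(t)=0$ over $k[t]$, together with some equations $u_iy=u_j$ and $u_iz=u_j$. The free variables and the right-hand sides $u_j$ take values in $X$. For each of these we may add the equation $u_jt=0$ to $P$, and then use $u_jy$ in place of $u_j$ as the free variable or right-hand side. Our subgroup is thus obtained from
\[H=\{(\bar uy,\bar uz):\bar u\in M^m,\ \bar uP(t)=0\}\subseteq X^{2m}\]
by equating coordinates and projecting. It remains to show that $H$ is pp-definable over $R$.

Let $W_\lambda=\{w\in k^m:wP(\lambda)=0\}$. Then $H=\sum_{\lambda\in k}H_\lambda$, where
\[H_\lambda=\{(\bar x,\bar xr_\lambda):\bar x\in X\otimes_kW_\lambda\}\]
is pp-definable over $R$. Choose $w_1(t),\ldots,w_d(t)\in k[t]^m$ forming a basis of the left kernel of $P(t)$ over $k(t)$. For $\lambda$ outside a finite set $\Delta$, the $w_i(\lambda)$ form a basis of $W_\lambda$. Let $W_\infty\subseteq k^m$ be the span of the coefficients of the $w_i(t)$. By the Vandermonde determinant, the sum of the $W_\lambda$ over any infinite subset of $k\setminus\Delta$ is $W_\infty$.

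Put $Y=X\otimes_kW_\infty$. For $\lambda\notin\Delta$ we have $H_\lambda\subseteq Y\oplus Y$. Those $H_\lambda$ with $\lambda\notin\Delta$ and $r_\lambda=0$ sum to $Y\oplus0$, and those with $r_\lambda=1$ sum to the diagonal. Hence
\[H=(Y\oplus Y)+\sum_{\lambda\in\Delta}H_\lambda,\]
which is pp-definable over $R$.

For the last statement, apply \ref{transfer} with $\supp X=\Zg_R$.
\end{proof}

\begin{cor}\label{free}
If $k$ is uncountable, then $\Zg_S$ has an irreducible closed subset which has no generic point but whose dual has one.
\end{cor}
\begin{proof}
Let $M$ encode the $A$-module $E^*$. Put
\[O=\{N\in\supp M:Ny\neq0\},\qquad O'=\{N\in\supp M^*:yN\neq0\}.\]
By \ref{transfer}, $O$ is homeomorphic to $C_A$ and $O'$ is homeomorphic to $\supp E^{**}=\cl E$. So $\cl O'$ has a generic point and $\cl O$ is irreducible. A generic point of $\cl O$ would lie in $O$, which is open in $\cl O$, contradicting \ref{main}.

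Finally, $\cl O$ is the least closed set whose union with $\{N:Ny=0\}$ contains $\supp M$. The set $\cl O'$ is described in the same way using $\{N:yN=0\}$ and $\supp M^*$. Hence $D(\cl O)=\cl O'$.
\end{proof}

A \textbf{representation embedding} is a functor $F=-\otimes_\Gamma P\colon\Mod\Gamma\to\Mod\Lambda$, where the bimodule $P$ is a finitely generated projective generator over $\Gamma$, which preserves indecomposability and reflects isomorphism for all modules. Prest \cite{Pre96} proved that such a functor maps $\Zg_\Gamma$ homeomorphically onto a closed subset of $\Zg_\Lambda$.

Let $K_3$ be the quiver with two vertices and three parallel arrows. A finite-dimensional algebra $\Lambda$ is \textbf{strictly wild} if there is a fully faithful exact $k$-linear functor from finite-dimensional $kK_3$-modules to finite-dimensional $\Lambda$-modules.

\begin{theorem}\label{wild}
Let $k$ be uncountable. If there is a representation embedding $\Mod k\langle a,b\rangle\to\Mod\Lambda$, then $\Zg_\Lambda$ is not sober. This applies to
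\begin{enumerate}
\item the free algebra $k\langle a,b\rangle$,
\item the commutative algebras $k[u,v]/(u,v)^3$ and $k[u,v]$, and
\item every strictly wild finite-dimensional $k$-algebra.
\end{enumerate}
\end{theorem}
\begin{proof}
Define $k\langle a,b\rangle\to M_3(S)$ by sending $a$ to a diagonal matrix with distinct entries in $k$, and $b$ to the matrix with diagonal $t,y,z$ and all other entries $1$. The image contains the matrix units, so this map is surjective. It gives a fully faithful representation embedding $\Mod S\to\Mod k\langle a,b\rangle$. The first assertion and (1) now follow from \ref{free} and Prest's theorem.

For (2) we use a standard construction, compare \cite{Dro}. Let $\mathfrak m=(u,v)$. For a $k\langle a,b\rangle$-module $V$, let $FV$ be the quotient of $V\otimes_kk[u,v]/\mathfrak m^3$ by the relations
\[wuv=(wa)u^2,\qquad wv^2=(wb)u^2\qquad(w\in V).\]
Thus $FV=V\oplus Vu\oplus Vv\oplus Vu^2$, and $F$ is given by a bimodule which is free of rank $4$. A homomorphism $f\colon FV\to FV'$ induces a linear map $f_0\colon V\to V'$ modulo $\mathfrak m$, and $f(wq)=f_0(w)q$ for all $q\in\mathfrak m^2$. By the relations, $f_0$ commutes with $a$ and $b$. So $F$ reflects isomorphism. If $f$ is an idempotent with $f_0=0$, then $f=f^3=0$. So $F$ preserves indecomposability.

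For (3), sending $V$ to the representation of $K_3$ with both spaces $V$ and maps $1,a,b$ is a fully faithful representation embedding. A fully faithful exact $k$-linear functor on finite-dimensional $kK_3$-modules is given by tensoring with a bimodule which is a finitely generated projective generator over $kK_3$. This tensor functor $F$ is fully faithful on all modules, because
\[\Hom(F\varinjlim X_i,F\varinjlim Y_j)=\varprojlim_i\varinjlim_j\Hom(FX_i,FY_j)\]
for finite-dimensional $X_i$ and $Y_j$. So it is a representation embedding.
\end{proof}

\begin{cor}
Let $Q$ be a finite connected acyclic quiver. Then $\Zg_{kQ}$ is sober if and only if $k$ is countable or $Q$ is Dynkin or Euclidean.
\end{cor}
\begin{proof}
If $k$ is countable, this is Herzog's theorem \cite[4.7]{Her}. If $Q$ is Dynkin or Euclidean, then $\Zg_{kQ}$ has Cantor--Bendixson rank at most $2$, see \cite{Pre98,Rin98}. So every irreducible closed set has an isolated point, which is generic. For all other $Q$, the algebra $kQ$ is strictly wild \cite{Rin76}, and \ref{wild} applies.
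\end{proof}

\begin{cor}
If $k$ is uncountable, then there is an indecomposable pure-injective left $kK_3$-module $N$ such that $D(\cl N)$ has no generic point.
\end{cor}
\begin{proof}
The embedding $F\colon\Mod S\to\Mod kK_3$ constructed above sends $M$ to $M^6$, via a homomorphism $kK_3\to M_6(S)$. The same homomorphism gives a fully faithful representation embedding $F'$ on left modules, with $(FM)^*\cong F'(M^*)$. Pairs over $kK_3$ pull back to pairs over $S$. So the closed sets $\supp FM$ and $F(\supp M)$ meet the same basic open sets and are equal, and likewise for $F'$. Hence $D(FZ)=F'(DZ)$ for every closed $Z\subseteq\Zg_S$. Apply this to the closed set from \ref{free}.
\end{proof}

Theorem \ref{wild} uses embeddings defined on all modules, and we make no claim about embeddings known only on finite-dimensional ones. We also do not know whether its converse holds.

\begin{question}
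Does every tame finite-dimensional algebra have sober Ziegler spectrum?
\end{question}

\end{document}
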